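\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{THEOREM}[section]
\newtheorem{Prop}[Theo]{PROPOSITION}
\newtheorem{Lem}[Theo]{LEMMA}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{REMARK}

\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}

\title[A law of inertia for effective $3$-forms]{A law of inertia for
effective $3$-forms and the symplectic classification of
Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification of
effective $3$-forms on $\R^6$ under the symplectic group. Every such
form is equivalent to a combination of four fixed monomials, and its
orbit is determined by the signs and the product of the four
coefficients. One formula for the Lychagin-Roubtsov quadratic form
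separates the orbits. It also leads to a proof, free of prolongations,
of the local classification theorem for the corresponding
Monge-Amp\`ere equations.
\end{abstract}

\maketitle

The question of when two Monge-Amp\`ere equations differ only by a
change of variables goes back to Sophus Lie. In the approach of
V. Lychagin \cite{Ly}, a symplectic Monge-Amp\`ere equation in $n$
variables is represented by an effective $n$-form on a cotangent
bundle. For $n=3$ one must therefore first find the orbits of
$Sp(6,\R)$ on a $14$-dimensional space of $3$-forms, and then decide
when a form with variable coefficients can be made constant.

The complex orbits are in the work of J.-I. Igusa \cite{Ig}. Most of
the real ones were found by Lychagin, Roubtsov and Chekalov
\cite{LRC}, and B. Banos \cite[Theorem 2.8]{Ba1} completed the list,
which has nine rows. His proof splits off a symplectic plane and uses
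the classification of effective $2$-forms in dimension $4$. It has one
case for a vanishing quadratic invariant and six further cases, five
of which are referred to \cite{LRC}.

Two other routes are known. R. Bryant \cite{Br} first classifies
$3$-forms under $GL(6,\R)$ and then splits each of those orbits into
symplectic orbits. The second route regards effective forms as
elements of a Freudenthal triple system. One passes to a reduced form
\cite{Kr}, normalizes separately in each of the four ranks, and
distinguishes orbits of equal rank by a quadratic form on the triple
system \cite{Sh}. See \cite{B1,B2} for this method, and \cite{Pal} for
recent work over other fields.

The goal of the present paper is a proof that needs no earlier
classification and no division into ranks. We show that every
effective $3$-form, degenerate or not, is equivalent to
$$
-t_0\,y_1\wedge y_2\wedge y_3+t_1\,y_1\wedge x_2\wedge x_3
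+t_2\,x_1\wedge y_2\wedge x_3+t_3\,x_1\wedge x_2\wedge y_3 ,
$$
and that the four coefficients play symmetric roles. The nine rows are
then the nine possible signatures, up to sign, of a quadratic form in
four variables. The only tools are compactness and the diagonalization
of a symmetric $3\times3$ matrix.

Several ingredients are borrowed. The maximum argument in Lemma
\ref{five} is the ``first cousin principle'' of Harvey and Lawson
\cite{HL}, and its outcome is the reduced form of \cite{Kr}. Lemma
\ref{move} is a computation of Krutelevich \cite{Kr} (see also
\cite[Section 3]{B1}), which we verify directly on forms. Four-term
representatives with varying signs are familiar from the study of
black hole charges \cite{B2,MRR}, and the quadratic invariant comes
from \cite{LRC}. What we add is the uniform argument, in which Lemmas
\ref{sym} and \ref{quad} replace both the normalization and the
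separation of orbits rank by rank.

The paper is arranged as follows.

The first section fixes notation. The second contains the whole proof
of the classification, which is Theorem \ref{main}.

The third section is not needed for that proof. It derives the local
classification theorem \cite[Theorem 4.8]{Ba1} from the flatness of a
metric. For the nondegenerate orbits this idea is due to Banos
\cite{Ba2}. For the two degenerate orbits involved, whose Lagrangian
foliation is studied in \cite{Fe}, our argument also repairs a step of
\cite{Ba1} (Remark \ref{gap}). All references to \cite{Ba1} are to the
arXiv text of March 2000.

\section{Statement of the problem}

Let $(V,\Omega)$ be a real symplectic vector space of dimension $6$.
Let $(e_1,e_2,e_3,f_1,f_2,f_3)$ be a symplectic basis and
$(x_1,x_2,x_3,y_1,y_2,y_3)$ the dual basis. We omit the sign $\wedge$,
so that
$$
\Omega=x_1y_1+x_2y_2+x_3y_3 .
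$$
A $3$-form $\omega$ is \emph{effective} if $\Omega\,\omega=0$. Two
forms are \emph{equivalent}, written $\omega\sim\omega'$, if one is
obtained from the other by a linear substitution that preserves
$\Omega$.

Put $\hat x_1=x_2x_3$, $\hat x_2=x_3x_1$, $\hat x_3=x_1x_2$, and define
$\hat y_j$ in the same way. Any $3$-form has a unique expression
\begin{equation}\label{coord}
\omega=a\,x_1x_2x_3+\sum_{i,j}B_{ij}\,y_i\hat x_j
+\sum_{i,j}C_{ij}\,x_i\hat y_j+c\,y_1y_2y_3 .
\end{equation}
Since
$$
\Omega\,\omega=x_1x_2x_3\sum_{i,j}B_{ij}\,y_jy_i
+y_1y_2y_3\sum_{i,j}C_{ij}\,x_ix_j ,
$$
the form is effective exactly when the matrices $B$ and $C$ are
symmetric.

By a \emph{rotation} we mean the symplectic change of basis that
applies one matrix $R\in SO(3)$ to both triples $(e_i)$ and $(f_i)$.
As $R$ is its own cofactor matrix, a rotation fixes $a$ and $c$ and
conjugates $B$ and $C$. Either of these two matrices can thus be made
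diagonal by a rotation.

We shall work with the effective forms
$$
\langle t_0,t_1,t_2,t_3;a\rangle=
-t_0\,y_1y_2y_3+t_1\,y_1x_2x_3+t_2\,x_1y_2x_3+t_3\,x_1x_2y_3
+a\,x_1x_2x_3 .
$$
These are the forms \eqref{coord} with $C=0$ and $B$ diagonal. A cyclic
permutation of the three pairs $(x_i,y_i)$ permutes $t_1,t_2,t_3$
cyclically and fixes $t_0$ and $a$. When $a=0$ we call the form
\emph{diagonal} and denote it by $[t_0,t_1,t_2,t_3]$.

On $T^*\R^3$ take $x_i=dq_i$ and $y_i=dp_i$. The Monge-Amp\`ere
equation of $\omega$ says that $\omega$ vanishes on the graph
$p=\nabla u$. For $\langle t_0,t_1,t_2,t_3;a\rangle$ it reads
\begin{equation}\label{mae}
a+t_1u_{11}+t_2u_{22}+t_3u_{33}-t_0\hess(u)=0 ,
\end{equation}
where $u_{ij}=\partial^2u/\partial q_i\partial q_j$ and
$\hess(u)=\det(u_{ij})$.

\section{Symplectic normal forms of effective $3$-forms in dimension $6$}

\subsection{Diagonalization}

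\begin{Lem}\label{five}
Every non-zero effective $3$-form is equivalent to some
$\langle 1,t_1,t_2,t_3;a\rangle$.
\end{Lem}

\begin{proof}
Declare one symplectic basis to be orthonormal. The orthonormal
symplectic bases form a compact set, which is stable under rotations
and under turning a pair $(e_i,f_i)$ in its own plane. Choose one for
which $|c|=|\omega(f_1,f_2,f_3)|$ is largest, and rotate it so that $C$
is diagonal.

Turning $(e_1,f_1)$ through an angle $\theta$ changes $c$ into
$c\cos\theta+C_{11}\sin\theta$. The maximum of this expression is
$\sqrt{c^2+C_{11}^2}$, so $C_{11}=0$. Likewise $C_{22}=C_{33}=0$, and
hence $C=0$. A second rotation makes $B$ diagonal.

The coefficients $a=\omega(e_1,e_2,e_3)$,
$B_{11}=\omega(f_1,e_2,e_3)$, $B_{22}$ and $B_{33}$ are, up to sign,
the values taken by $c$ after quarter turns of some of the pairs. They
are therefore bounded by $|c|$, and $c\neq0$ because $\omega\neq0$.
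Replacing $(e_1,f_1)$ by $(-c\,e_1,-f_1/c)$ gives $t_0=1$.
\end{proof}

\begin{Lem}\label{move}
Let $P(s)=t_1+as+t_2t_3s^2$. For every real $s$,
$$
\langle 1,t_1,t_2,t_3;a\rangle\sim\langle 1,P(s),t_2,t_3;P'(s)\rangle .
$$
\end{Lem}

\begin{proof}
With $N=t_2\,y_2x_3+t_3\,x_2y_3$, the form on the left is
$$
y_1(-y_2y_3+t_1\,x_2x_3)+x_1(N+a\,x_2x_3).
$$
The substitution
$$
x_1\mapsto x_1+s\,y_1,\qquad y_2\mapsto y_2+st_3\,x_2,\qquad
y_3\mapsto y_3+st_2\,x_3
$$
preserves $\Omega$. It sends $y_2y_3$ to
$y_2y_3+sN+s^2t_2t_3\,x_2x_3$ and $N$ to $N+2st_2t_3\,x_2x_3$. The two
terms $\pm s\,y_1N$ cancel, and the form becomes
\[
y_1\bigl(-y_2y_3+P(s)\,x_2x_3\bigr)+x_1\bigl(N+P'(s)\,x_2x_3\bigr).
\qedhere
\]
\end{proof}

\begin{Prop}\label{diag}
Every effective $3$-form is equivalent to a diagonal form.
\end{Prop}

\begin{proof}
By Lemma \ref{five} we need only consider
$\langle 1,t_1,t_2,t_3;a\rangle$ with $a\neq0$. Since $P'(0)=a$, both
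$P(s)$ and $P'(s)$ are non-zero for small $s\neq0$. So Lemma
\ref{move} can make $t_1$ non-zero while keeping $a$ non-zero and
$t_2,t_3$ unchanged. By cyclic symmetry we can do this for $t_2$ and
then for $t_3$. Now $t_2t_3\neq0$, and we apply Lemma \ref{move} at the
root of $P'$.
\end{proof}

\subsection{Symmetries of diagonal forms}

\begin{Lem}\label{sym}
The orbit of $[t_0,t_1,t_2,t_3]$ does not change if one
\begin{enumerate}
\item permutes the four coefficients;
\item changes all their signs;
\item multiplies them by positive numbers $\mu_0,\dots,\mu_3$ with
product $1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Sending $(x_1,y_1,x_2,y_2)$ to $(x_2,y_2,-x_1,-y_1)$ exchanges
$t_1$ and $t_2$. Sending it to $(y_1,-x_1,-y_2,x_2)$ gives
$[t_3,t_2,t_1,t_0]$. Together with the cyclic permutations of
$t_1,t_2,t_3$, these generate all permutations.

(2) Apply $-\mathrm{id}$.

(3) Put $\lambda_i=\sqrt{\mu_0\mu_i}$ for $i=1,2,3$, so that
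$\lambda_1\lambda_2\lambda_3=\mu_0$, and send $(x_i,y_i)$ to
$(x_i/\lambda_i,\lambda_iy_i)$.
\end{proof}

Define the \emph{type} of a diagonal form to be the unordered pair
$\{n_+,n_-\}$, where $n_+$ and $n_-$ count its positive and negative
coefficients. Lemma \ref{sym} shows that
\begin{equation}\label{same}
\text{\emph{diagonal forms with the same type and the same product
$t_0t_1t_2t_3$ are equivalent.}}
\end{equation}
Indeed, (1) and (2) make the signs agree term by term, and (3) then
makes the values agree. If some coefficient is zero, its factor $\mu_i$
is free and can be used to make the product of the factors equal to
$1$.

\subsection{The quadratic invariant}

Associate with $\omega$ the quadratic form $Q=Q_\omega$ on $V$ given by
$$
(i_X\omega)^2\,\Omega=\tfrac13\,Q(X)\,\Omega^3 .
$$
It is the opposite of the form $q_\omega$ of \cite{LRC,Ba1}. Its
signature depends only on the orbit of $\omega$. So does its
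determinant in a symplectic basis, because symplectic maps have
determinant $1$. We put $\delta=(\det Q)^{1/3}\in\R$.

\begin{Lem}\label{quad}
Let $\omega=\langle t_0,t_1,t_2,t_3;a\rangle$, and write
$\xi_i=x_i(X)$, $\eta_i=y_i(X)$. Then
$$
Q(X)=\sum\bigl(t_jt_k\,\xi_i^2+at_0\,\xi_i\eta_i+t_0t_i\,\eta_i^2\bigr),
\qquad \delta=t_0t_1t_2t_3-\tfrac14a^2t_0^2 ,
$$
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.
\end{Lem}

\begin{proof}
Write $i_X\omega=M_1+M_2+M_3$, where $M_i$ is the contraction of
$\omega$ with $\xi_ie_i+\eta_if_i$. For $i\neq j$, each monomial of
$M_iM_j$ has a factor from each of the three pairs $(x_l,y_l)$, so
$M_iM_j\Omega=0$. Next,
\begin{align*}
M_1&=(a\xi_1+t_1\eta_1)\,x_2x_3-t_0\eta_1\,y_2y_3
+t_2\xi_1\,y_2x_3+t_3\xi_1\,x_2y_3,\\
M_1^2&=2\bigl(t_2t_3\xi_1^2+t_0\eta_1(a\xi_1+t_1\eta_1)\bigr)\,
x_2y_2x_3y_3 .
\end{align*}
Since $\Omega^3=6\,x_1y_1x_2y_2x_3y_3$, this gives the term $i=1$. The
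other two follow by cyclic symmetry. The matrix of $Q$ thus consists of
three $2\times2$ blocks, each of determinant
$t_0t_1t_2t_3-\frac14a^2t_0^2$.
\end{proof}

\subsection{The nine normal forms}

\begin{Theo}\label{main}
Every effective $3$-form on $V$ is equivalent to exactly one form of
Table \ref{tab}, where $\gamma>0$ and $\nu>0$.
\end{Theo}

\begin{table}[!ht]
{\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
No.&Form&$t_0,t_1,t_2,t_3;a$&Sign.\ of $Q$&$\delta$&Type\\
\hline
1&$x_1x_2x_3+\gamma\,y_1y_2y_3$
&$-\gamma,0,0,0;1$&$(3,3)$&$-\gamma^2/4$&$\{3,1\}$\\
\hline
2&$y_1x_2x_3+y_2x_1x_3+y_3x_1x_2+\nu^2y_1y_2y_3$
&$-\nu^2,1,-1,1;0$&$(2,4)$&$\nu^2$&$\{2,2\}$\\
\hline
3&$y_1x_2x_3-y_2x_1x_3+y_3x_1x_2-\nu^2y_1y_2y_3$
&$\nu^2,1,1,1;0$&$(6,0)$&$\nu^2$&$\{4,0\}$\\
\hline
4&$y_1x_2x_3+y_2x_1x_3+y_3x_1x_2$
&$0,1,-1,1;0$&$(1,2)$&$0$&$\{2,1\}$\\
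\hline
5&$y_1x_2x_3-y_2x_1x_3+y_3x_1x_2$
&$0,1,1,1;0$&$(3,0)$&$0$&$\{3,0\}$\\
\hline
6&$y_3x_1x_2+y_2x_1x_3$
&$0,0,-1,1;0$&$(0,1)$&$0$&$\{1,1\}$\\
\hline
7&$y_3x_1x_2-y_2x_1x_3$
&$0,0,1,1;0$&$(1,0)$&$0$&$\{2,0\}$\\
\hline
8&$x_1x_2x_3$&$0,0,0,0;1$&$(0,0)$&$0$&$\{1,0\}$\\
\hline
9&$0$&$0,0,0,0;0$&$(0,0)$&$0$&$\{0,0\}$\\
\hline
\end{tabular}}
\medskip
\caption{The normal forms of \cite{Ba1} and their invariants}\label{tab}
\end{table}

\begin{proof}
For a diagonal form, Lemma \ref{quad} says that $\delta=t_0t_1t_2t_3$
and that $Q$ is diagonal, its six entries being the products $t_it_j$
with $0\le i<j\le3$. The signature of $Q$ is therefore
$$
\left(\binom{n_+}{2}+\binom{n_-}{2},\ n_+n_-\right).
$$
There are nine types, listed in the last column of the table, and this
formula gives the signatures listed beside them. These are all
different, except for the types $\{1,0\}$ and $\{0,0\}$, which are
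distinguished by whether the form is zero. So equivalent diagonal forms
have the same type.

By Proposition \ref{diag} and \eqref{same}, every orbit now has a
well-defined type, and the type and $\delta$ together determine the
orbit. Moreover $\delta<0$ for the type $\{3,1\}$, $\delta>0$ for
$\{2,2\}$ and $\{4,0\}$, and $\delta=0$ for the other types.

Finally, Lemma \ref{quad} applied to the third column shows that each
form of the table has the stated signature and $\delta$, hence also the
stated type. Each possible combination of a type and a value of
$\delta$ occurs exactly once.
\end{proof}

\begin{Rem}
In \cite{Ba1} the parameters are only required to be non-zero. Their
signs have to be fixed for uniqueness: $\pm\nu$ give the same form, and
$\pm\gamma$ give the same invariants and so the same orbit.
\end{Rem}

\section{Local symplectic normal forms of Monge-Amp\`ere equations}

Now let $\omega$ be a smooth effective $3$-form on an open subset of
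$(\R^6,\Omega)$. In linear coordinates centred at a point $m$, write
$\omega=\omega^0+\omega^1+\omega^2+O(3)$. Here $\omega^r$ has
homogeneous coefficients of degree $r$, and $O(3)$ denotes a tensor
whose $2$-jet at $m$ is zero. The condition of \cite{Ba1} at $m$ is
\begin{equation}\label{cond}
\omega^1=L_{X_h}\omega^0,\qquad
\omega^2=\tfrac12\bigl(L_{X_h}\omega^1+L_{X_k}\omega^0\bigr)
\end{equation}
for the Hamiltonian fields $X_h,X_k$ of some homogeneous polynomials
$h,k$ of degrees $3$ and $4$. \emph{Throughout this section we assume
that \eqref{cond} holds at every point.}

\subsection{Adapted coordinates}

\begin{Lem}\label{adapt}
Around each point $m$ there are Darboux coordinates in which the
coefficients of $\omega$, and hence those of $Q$, are constant up to
$O(3)$.
\end{Lem}

\begin{proof}
The Hamiltonian field $Z=-X_h-\frac12X_k$ has zero $1$-jet at $m$. So
its time-one flow $\Phi$ is defined near $m$, and $L_Z$ raises orders
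of vanishing at $m$ by at least one. Taylor's formula in the time
variable gives
$$
\Phi^*\omega=\omega+L_Z\omega+\tfrac12L_Z^2\omega+O(3).
$$
The parts of degrees $1$ and $2$ are
$$
\omega^1-L_{X_h}\omega^0\quad\text{and}\quad
\omega^2-L_{X_h}\omega^1-\tfrac12L_{X_k}\omega^0
+\tfrac12L_{X_h}^2\omega^0 ,
$$
and both vanish by \eqref{cond}.
\end{proof}

We call such coordinates \emph{adapted} at $m$. Since they exist at
every point, $d\omega=0$ and $\det Q$ is locally constant.

\subsection{The orbits $1$, $2$ and $3$}

\begin{Prop}\label{nondeg}
If $\det Q\neq0$, then $\omega$ has constant coefficients in suitable
local Darboux coordinates.
\end{Prop}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection of the pseudo-Riemannian
metric $Q$. In coordinates adapted at $m$, its Christoffel symbols and
their first derivatives vanish at $m$. So the curvature, $\nabla\omega$
and $\nabla\Omega$ vanish at $m$, and thus everywhere. In local affine
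coordinates of the flat torsion-free connection $\nabla$, both $\omega$
and $\Omega$ are constant. A linear change makes these coordinates
Darboux.
\end{proof}

\subsection{The orbits $4$ and $5$}

We use two classical facts. First, functions $q_1,q_2,q_3$ with
independent differentials and vanishing Poisson brackets can be
completed locally to Darboux coordinates $(q,p)$ \cite[Chapter
III]{LM}. Second, a non-zero differential operator with constant
coefficients has a fundamental solution \cite[Theorem 7.3.10]{Ho}. By
cutting off and convolving, it is therefore locally solvable for any
smooth right-hand side.

\begin{Prop}\label{deg}
If all values of $\omega$ lie in the orbits $4$ and $5$, then in
suitable local Darboux coordinates $\omega=[0,1,\varepsilon,1]$ with
$\varepsilon=\pm1$.
\end{Prop}

\begin{proof}
By Table \ref{tab} and Lemma \ref{quad}, $D=\ker Q$ is a Lagrangian
distribution, and $\omega$ vanishes whenever two of its arguments lie
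in $D$.

Let $Z$ be a section of $D$ and regard $Q$ as a bilinear form. In
coordinates adapted at $m$ the first derivatives of $Q$ vanish at $m$,
so at that point
$$
(L_ZQ)_{ij}=\sum_l\bigl(\partial_i(Q_{lj}Z^l)
+\partial_j(Q_{il}Z^l)\bigr)=0 .
$$
Thus $L_ZQ=0$ everywhere. For a second section $Y$ of $D$ we get
$Q([Z,Y],\cdot)=L_Z\bigl(Q(Y,\cdot)\bigr)=0$. Hence $D$ is integrable
and $Q$ descends to a nondegenerate metric on the local space of
leaves.

This metric is flat. Indeed, in coordinates adapted at $m$, a $3$-plane
through $m$ transverse to $D$ projects by a local isometry to the space
of leaves, and the metric of this plane is constant up to $O(3)$. So
there are independent functions $q_1,q_2,q_3$, constant on the leaves,
with
$$
Q=\varepsilon\,dq_1^2+dq_2^2+\varepsilon\,dq_3^2,\qquad
\varepsilon=\pm1 .
$$
Their Poisson brackets vanish because $D$ is Lagrangian. Complete them
to Darboux coordinates and put $x_i=dq_i$, $y_i=dp_i$.

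As $D$ is spanned by the $\partial/\partial p_i$, we have $C=0$ and
$c=0$ in \eqref{coord}. Lemma \ref{quad}, applied after a rotation that
diagonalizes $B$, then shows that the matrix of $Q$ in the $dq_i$ is
the adjugate $\adj B$. So $\adj B=\diag(\varepsilon,1,\varepsilon)$ and
$(\det B)^2=\det\adj B=1$, whence $B=\pm\diag(1,\varepsilon,1)$. The
sign is locally constant, and we make it $+$ by changing $(q,p)$ into
$(-q,-p)$ if necessary.

We now have $\omega=\langle0,1,\varepsilon,1;a\rangle$ for a function
$a$, and $d\omega=0$ says that $a$ depends only on $q$. Solve
$\varphi_{11}+\varepsilon\varphi_{22}+\varphi_{33}=a$ locally. In the
Darboux coordinates $(q,p+\nabla\varphi)$ the form is
$[0,1,\varepsilon,1]$.
\end{proof}

\begin{Rem}\label{gap}
The proof in \cite{Ba1} uses the assertion that the stabilizers of the
forms $1$ to $5$ have zero first prolongation. This fails for the forms
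$4$ and $5$. The map $(q,p)\mapsto(q,p+\nabla\varphi)$ preserves
$[0,1,\varepsilon,1]$ whenever
$\varphi_{11}+\varepsilon\varphi_{22}+\varphi_{33}=0$. So the
Hamiltonians $q_1q_2$, $q_1q_3$, $q_2q_3$ belong to the stabilizer, and
$q_1q_2q_3$ gives a non-zero element of its prolongation. Proposition
\ref{deg} shows that the conclusion of \cite{Ba1} is nevertheless true.
\end{Rem}

\subsection{The five equations}

\begin{Theo}\label{local}
Suppose that at every point $\omega$ satisfies \eqref{cond} and its
value is equivalent to one of the forms $1$ to $5$ of Table \ref{tab}.
Then near each point $\omega$ equals one of these forms in suitable
Darboux coordinates. Its Monge-Amp\`ere equation is therefore locally
symplectically equivalent to one of the following, where
$\lambda,\nu\neq0$:
\begin{gather*}
\lambda+\hess(u)=0,\\
u_{11}-u_{22}+u_{33}+\nu^2\hess(u)=0,\\
u_{11}+u_{22}+u_{33}-\nu^2\hess(u)=0,\\
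u_{11}-u_{22}+u_{33}=0,\\
u_{11}+u_{22}+u_{33}=0.
\end{gather*}
\end{Theo}

\begin{proof}
Near the given point $\det Q$ is constant. If it is non-zero, apply
Proposition \ref{nondeg} and then Theorem \ref{main}. If it is zero,
all nearby values of $\omega$ lie in the orbits $4$ and $5$, and
Proposition \ref{deg} applies. The equations are read off from
\eqref{mae}, with $\lambda=1/\gamma$.
\end{proof}

\end{document}
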